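\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\def\Pr{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\newcommand{\ssq}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The growth of $k$-sums in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a set of $n$ elements of an abelian group, and let $k\wedge A$ be the set of sums of $k$ distinct elements of $A$. Ruzsa asked whether $|(k+1)\wedge A|/|k\wedge A|\le (n-k)/(k+1)$ when $n$ is large in terms of $k$. Griffiths proved this for sets of $n\ge (k^2+7k)/2$ integers, and asked whether $n>2k$ suffices. We show that the true threshold is $k^{1+o(1)}$: the inequality holds, in a stronger form and in every abelian group, whenever $k\le n\exp(-10(\log n)^{3/4})$. We also answer Griffiths's question in the negative, by constructing, for every large $k$, a set of at least $(2+c)k$ integers for which the inequality fails. Both proofs rely on entropy and data compression.
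\end{abstract}

\section{Introduction}

A basic question about an \emph{additive set}, that is, a finite subset $A$ of an abelian group $G$, is how quickly the sumsets
\[ kA\,:=\,\{a_1+\dots+a_k:\, a_i\in A\} \]
can grow with $k$. Here much is known, starting with Pl\"unnecke's inequality (see~\cite{TV}). In particular, if $|A|=n$ then
\begin{equation}\label{unres}
\frac{|(k+1)A|}{|kA|}\,\le\,\frac{n+k}{k+1}\qquad\text{for every }k,
\end{equation}
so that at no step does a set grow faster than a generic one. This follows from Macaulay's theorem, whose use for sumsets was developed by Eliahou and Mazumdar~\cite{EM}. The underlying reason is that every part of a lexicographically least representation of a sum is again lexicographically least.

This paper concerns the set of \emph{$k$-sums}
\[ k\wedge A\,:=\,\{\sigma(B):\, B\ssq A,\ |B|=k\},\qquad\text{where }\ \sigma(B):=\sum_{a\in B}a. \]
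Most general results on $k$-sums are lower bounds. Dias da Silva and Hamidoune~\cite{DdSH} found the sharp lower bound in groups of prime order (see also~\cite{ANR}, and~\cite{DP} for an extension to finite abelian groups). Girard, Griffiths and Hamidoune~\cite{GGH} proved that $|k\wedge A|\ge |A|$ for $2\le k\le |A|-2$ in every abelian group, with one family of exceptions.

Upper bounds on growth are less well understood. The lexicographic argument breaks down, since after an element is deleted from a least representation, the remaining sum may have a better representation that uses the deleted element. Ruzsa asked (see~\cite{Gr}) whether the analogue
\begin{equation}\label{ruzsa}
\frac{|(k+1)\wedge A|}{|k\wedge A|}\,\le\,\frac{n-k}{k+1}
\end{equation}
of~\eqref{unres} nevertheless holds when $n$ is large in terms of $k$. Geometric progressions of ratio $2$ give equality. In terms of the proportion
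\[ \varphi_k(A)\,:=\,|k\wedge A|\Big/\binom nk, \]
the inequality reads $\varphi_{k+1}(A)\le\varphi_k(A)$. Griffiths~\cite{Gr} proved~\eqref{ruzsa} for sets of $n\ge (k^2+7k)/2$ integers, and we know of no later improvement of this range. He observed that the condition $n>2k$ is necessary, and asked whether it is sufficient~\cite[Question 1.2]{Gr}.

Our main theorem extends the range from $k=O(\sqrt n)$ to $k=n^{1-o(1)}$, in an arbitrary abelian group. All logarithms are natural.

\begin{theorem}\label{main}
Let $A\ssq G$ be an additive set of cardinality $n\ge 2$, and let
\begin{equation}\label{range}
1\,\le\, k\,\le\, n\exp\big(-10(\log n)^{3/4}\big).
\end{equation}
Then
\[ \frac{|(k+1)\wedge A|}{|k\wedge A|}\,\le\,\frac{n-k}{k+1+\frac12\log\big(1/\varphi_{k+1}(A)\big)}\,. \]
In particular~\eqref{ruzsa} holds, with equality if and only if the $(k+1)$-subsets of $A$ have distinct sums.
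\end{theorem}

On the other hand, the answer to Griffiths's question is negative. Indeed, the proportion $\varphi_k(A)$ can fall almost to $0$ and then return almost to $1$ before $k$ reaches $n/2$.

\begin{theorem}\label{counter}
There are constants $c>0$ and $0<p_1<p_2<1/2$ with the following properties.
\begin{itemize}
\item[(i)] There is a sequence of sets $A\ssq\ZZ$ with $n=|A|\to\infty$, and of integers $k_1\sim p_1n$ and $k_2\sim p_2n$, such that
\[ \varphi_{k_1}(A)\to 0\qquad\text{and}\qquad\varphi_{k_2}(A)\to 1. \]
\item[(ii)] For every sufficiently large $k$ there is a set $A$ of $n\ge (2+c)k$ integers such that
\[ \frac{|(k+1)\wedge A|}{|k\wedge A|}\,\ge\,(1+c)\,\frac{n-k}{k+1}\,. \]
\end{itemize}
\end{theorem}

Let $n_0(k)$ be the least integer such that~\eqref{ruzsa} holds for all additive sets of cardinality $n\ge n_0(k)$. For large $k$ the two theorems give
\begin{equation}\label{threshold}
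(2+c)k\,\le\, n_0(k)\,\le\, k\exp\big(11(\log k)^{3/4}\big).
\end{equation}
Thus $n_0(k)=k^{1+o(1)}$. We have not been able to decide whether $n_0(k)=O(k)$, and we have not tried to optimize the constants.

\begin{remark}
The quadratic range is a real barrier for the double counting of~\cite{Gr}. Up to the value of the constant, that argument applies equally to the sets $k\wedge A+P$, for any fixed additive set $P$. But if $A$ is a basis of $\ZZ^n$, then
\[ |k\wedge A+A|\Big/\binom nk\,=\,k+\frac{n-k}{k+1}, \]
which increases from $k$ to $k+1$ as soon as $(k+1)(k+2)>n+1$.
\end{remark}

\begin{remark}
Theorem~\ref{main} also holds for a sequence $A$ of $n$ not necessarily distinct elements. The proof is the same, with subsets of $A$ read as sets of positions.
\end{remark}

To describe the proof of Theorem~\ref{main} we need some definitions. A \emph{representation} of an $\ell$-sum $t$ is an $\ell$-subset of $A$ with sum $t$. Let $U(t)$ be the union of the representations of $t$, let $C(t)$ be their intersection, and put
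\[ w(t):=|U(t)|-\ell\qquad\text{and}\qquad d(t):=\ell-|C(t)|. \]
The value of $\ell$ will always be clear. When a given representation is exchanged for another, $w(t)$ elements are able to enter and $d(t)$ are able to depart. We write
\[ f_\ell:=|\ell\wedge A|,\qquad \Delta_\ell:=\log\frac1{\varphi_\ell(A)},\qquad E_\ell:=\sum_{t\in\ell\wedge A}w(t),\qquad D_\ell:=\sum_{t\in\ell\wedge A}d(t). \]

The proof has two parts. In the first, we show that~\eqref{ruzsa} is equivalent to $D_k\le E_{k+1}$, and that if it fails then $D_{k+1}$ is much larger than both $E_{k+1}$ and $f_{k+1}\Delta_{k+1}$. In the second, we show that this is impossible. A sum $t$ with $d(t)$ much larger than $w(t)$ has an unusually short description, and so such sums can be common only if there are few sums altogether. The precise statement is as follows.

\begin{proposition}\label{key}
Let $A$, $n$ and $k$ be as in Theorem~\ref{main}. Then
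\[ D_{k+1}\,\le\,\exp\big(3(\log n)^{3/4}\big)\,\big(E_{k+1}+f_{k+1}\Delta_{k+1}\big). \]
\end{proposition}

The paper is organized as follows. Section~\ref{sec:reps} contains the counting lemmas for the first part of the proof. We prove Proposition~\ref{key} in Section~\ref{sec:key} and deduce Theorem~\ref{main} in Section~\ref{sec:main}. Section~\ref{sec:counter}, which can be read independently, contains the proof of Theorem~\ref{counter}. Open problems are collected in Section~\ref{sec:conc}.

We shall also use the following isoperimetric inequality. For a family $\mathcal F$ of $(k+1)$-sets and a $k$-set $X$, let $\deg(X)$ be the number of members of $\mathcal F$ that contain $X$.

\begin{proposition}\label{iso}
Let $\mathcal F$ be a non-empty family of $(k+1)$-subsets of an $n$-set. Then
\[ |\mathcal F|\log\frac{\binom n{k+1}}{|\mathcal F|}\,\le\,\sum_{X}\deg(X)\log\frac{n-k}{\deg(X)}, \]
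where the sum is over the $k$-sets $X$ with $\deg(X)>0$.
\end{proposition}

This is a special case of the entropy contraction inequality of Cryan, Guo and Mousa~\cite{CGM}. A short proof is included in Section~\ref{sec:reps}.

\section{The representations of $k$-sums}\label{sec:reps}

In this section $A$ is an additive set of cardinality $n>2k$, where $k\ge1$. The first two lemmas refine the double counting of~\cite{Gr}.

\begin{lemma}\label{identity}
We have $(n-k)f_k-(k+1)f_{k+1}=E_{k+1}-D_k$.
\end{lemma}

\begin{proof}
Count the pairs $(s,a)$ with $a\in A$ and $s\in k\wedge(A\setminus\{a\})$. A given $k$-sum $s$ occurs in $n-|C(s)|=n-k+d(s)$ pairs. A given $(k+1)$-sum $t$ equals $s+a$ for exactly $|U(t)|=k+1+w(t)$ pairs. Hence $(n-k)f_k+D_k=(k+1)f_{k+1}+E_{k+1}$.
\end{proof}

\begin{lemma}\label{lift}
We have $(n-2k)D_k\le (k+1)(D_{k+1}+2E_{k+1})$.
\end{lemma}

\begin{proof}
For each $k$-sum $s$ fix a representation $B_s$. For each of the $d(s)$ elements $a\in B_s\setminus C(s)$, fix a representation $B_{s,a}$ of $s$ that avoids $a$. There are at least $(n-2k)D_k$ triples $(s,a,b)$ with $s,a$ as above and $b\in A\setminus(B_s\cup B_{s,a})$.

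For such a triple, both $B_s\cup\{b\}$ and $B_{s,a}\cup\{b\}$ represent $t=s+b$. Thus $b\in U(t)$ and $a\in B_s\cap(U(t)\setminus C(t))$. As $t$ and $b$ determine $s$, the number of triples that give rise to a particular $t$ is at most
\[ \big(k+1+w(t)\big)\min\{k,\,d(t)+w(t)\}\,\le\,(k+1)\big(d(t)+w(t)\big)+k\,w(t). \]
Summing over $t$ gives the lemma.
\end{proof}

We next prove the isoperimetric inequality. We write $H$ for Shannon entropy and $I$ for mutual information.

\begin{proof}[Proof of Proposition~\ref{iso}]
Let $(b_1,\dots,b_{k+1})$ be a uniformly random ordering of a uniformly random member of $\mathcal F$, and put
\[ \delta_i:=\log(n-i+1)-H(b_i\mid b_1,\dots,b_{i-1}). \]
By the chain rule, $\delta_1+\dots+\delta_{k+1}=\log\big(\binom n{k+1}/|\mathcal F|\big)$. The set $\{b_1,\dots,b_k\}$ equals $X$ with probability $\deg(X)/((k+1)|\mathcal F|)$, and then $b_{k+1}$ is uniform on $\deg(X)$ values. So the right-hand side of the proposition is $(k+1)|\mathcal F|\,\delta_{k+1}$, and it suffices to show that $\delta_i\le\delta_{i+1}$ for $1\le i\le k$.

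Let $m=n-i+1$. Given $b_1,\dots,b_{i-1}$, the variables $b_i$ and $b_{i+1}$ have the same distribution $\pi$, supported on at most $m$ points. Therefore
\[ \delta_{i+1}-\delta_i\,=\,\log(1-1/m)+I(b_i;b_{i+1}\mid b_1,\dots,b_{i-1}). \]
Since $b_i\ne b_{i+1}$, Jensen's inequality shows that, for each value of $(b_1,\dots,b_{i-1})$, their mutual information is at least
\[ -\log\sum_{x\ne y}\pi(x)\pi(y)\,\ge\,-\log(1-1/m). \qedhere \]
\end{proof}

We apply this to the family of lexicographically least representations, a familiar tool for unrestricted sumsets (see for example~\cite{GMR}). For $k$-sums this family is not closed under taking subsets, but its failure to be so is bounded by $D_k$.

\begin{lemma}\label{loss}
We have $f_{k+1}\Delta_{k+1}\le E_{k+1}+D_k\log n$.
\end{lemma}

\begin{proof}
Write $A=\{a_1,\dots,a_n\}$, and order the subsets $B$ of $A$ by the value of $\sum_{a_i\in B}2^i$. Call $B$ a \emph{leader} if it comes first among the subsets with its cardinality and its sum. Let $\mathcal F$ be the family of leaders of cardinality $k+1$, so that $|\mathcal F|=f_{k+1}$. Below, $X$ denotes a $k$-subset of $A$.

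Suppose that $X\cup\{a\}\in\mathcal F$ but $X$ is not a leader, and let $s=\sigma(X)$. Then $X$ is the first representation of $s$ that avoids $a$, so it is determined by $s$ and $a$. Moreover $a\notin C(s)$, while $a$ belongs to the leader representing $s$. This leaves at most $d(s)$ choices of $a$ for each $s$, and so
\begin{equation}\label{nonleaders}
\sum_{X\text{ not a leader}}\deg(X)\,\le\, D_k.
\end{equation}
The sum of all the degrees is $(k+1)f_{k+1}$. By~\eqref{nonleaders} and Lemma~\ref{identity},
\begin{equation}\label{leaders}
\sum_{X\text{ a leader}}\big(n-k-\deg(X)\big)\,\le\,(n-k)f_k-(k+1)f_{k+1}+D_k\,=\,E_{k+1}.
\end{equation}
Now apply Proposition~\ref{iso}. The term corresponding to $X$ is at most $n-k-\deg(X)$, and also at most $\deg(X)\log n$. We use the first bound for leaders and the second for the other sets, and conclude by~\eqref{nonleaders} and~\eqref{leaders}.
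\end{proof}

\section{Proof of Proposition~\ref{key}}\label{sec:key}

Throughout this section we assume~\eqref{range}, and write
\[ \ell:=k+1,\qquad \eps:=(\log n)^{-1/4},\qquad \lambda:=(\log n)^{3/4}=\eps\log n=\eps^{-3}. \]
It follows from~\eqref{range} that $\log n\ge10\lambda$. Hence
\[ \eps\le 1/10,\qquad \lambda\ge1000\qquad\text{and}\qquad \ell\le 2ne^{-10\lambda}\le n/4. \]

Call an $\ell$-sum $t$ \emph{lopsided} if $d(t)>e^{3\lambda}w(t)$. We first give a short description of each lopsided sum, and then count the possible descriptions.

Let $t$ be lopsided, and abbreviate $U=U(t)$, $w=w(t)$ and $d=d(t)$. Since $d>0$, there are at least two representations of $t$, so $1\le w<\ell$. A \emph{hole} is a set $U\setminus B$, where $B$ is a representation of $t$. Equivalently, the holes are the $w$-subsets of $U$ with sum $\sigma(U)-t$. Their union is $U\setminus C(t)$, which has $d+w$ elements.

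If many holes were disjoint, we could describe $t$ by deleting them from $U$ and recording only their number and their common sum. In general the holes overlap heavily. We shall use the greedy covering algorithm to find a collection of holes whose overlaps are cheap to record.

Fix, independently of $t$, a linear order on the subsets of $A$. The \emph{greedy sequence} $W_1,W_2,\dots$ of a family of subsets of $A$ is defined as follows: $W_i$ is the first member of the family that maximizes the \emph{gain}
\[ \gamma_i:=|W_i\setminus(W_1\cup\dots\cup W_{i-1})|, \]
and we stop when the union of the family is covered. The gains are positive and non-increasing. The next observation is immediate by induction on $i$.

\begin{obs}\label{replay}
If a subfamily contains $W_1,\dots,W_i$, then its greedy sequence also begins with $W_1,\dots,W_i$.
\end{obs}

Let $W_1,W_2,\dots$ be the greedy sequence of the holes of $t$. It has at least three terms, because $d>w$. Put
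\[ \rho_v:=ne^{-\eps v}\qquad\text{and}\qquad T:=\lceil\eps^{-1}\log n\rceil, \]
and note that $2T\le4\lambda^{5/3}\le e^\lambda\le n$. For $i\ge3$, we say that $W_i$ belongs to \emph{round} $v\in\{1,\dots,T\}$ if $\rho_v\le\gamma_i<\rho_{v-1}$. Each round is a possibly empty block of consecutive terms. Let $R_0=W_1\cup W_2$, and for $v\ge1$ let $R_v$ be the set of elements first covered in round $v$. By the greedy rule, for $0\le v\le T$,
\begin{equation}\label{residual}
\text{every hole has fewer than $\rho_v$ elements outside }R_0\cup\dots\cup R_v.
\end{equation}

Let $u\in\{1,\dots,T\}$ be the least index that maximizes $|R_u|e^{-\eps^2u}$, and define $r=r(t):=|R_u|$. Thus
\begin{equation}\label{decay}
|R_v|\,\le\, re^{\eps^2(v-u)}\qquad\text{for }1\le v\le T.
\end{equation}

\begin{lemma}\label{large}
If $t$ is lopsided, then $d(t)\le e^{2\lambda}r(t)$ and $w(t)\le e^{-\lambda}r(t)$.
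\end{lemma}

\begin{proof}
The sets $R_1,\dots,R_T$ together contain at least $d-w\ge d/2$ elements. As $\eps^2(T-1)\le\lambda$, each has cardinality at most $re^\lambda$, by~\eqref{decay}. Hence $d\le 2Te^\lambda r\le e^{2\lambda}r$. The second bound follows because $w<e^{-3\lambda}d$.
\end{proof}

Let $W_{i+1},\dots,W_{i+j}$ be the holes of round $u$, so that $i\ge2$, $j\ge1$ and $j\rho_u\le r$. Define
\[ B':=U\setminus(W_1\cup R_u)\qquad\text{and}\qquad \nu:=\mathbf 1_{W_{i+1}}+\dots+\mathbf 1_{W_{i+j}}-\mathbf 1_{R_u}. \]
Then $|B'|=\ell-r$, and $\nu$ is a non-negative integer-valued function supported on $R_0\cup\dots\cup R_u$. We have $t=\sigma(B')+\sigma(R_u)$, and all holes have the same sum. Therefore
\begin{equation}\label{describe}
t\,=\,\sigma(B')+j\,\sigma(W_1)-\sum_{a\in A}\nu(a)\,a.
\end{equation}
By~\eqref{residual}, for $0\le m\le u-1$ the holes of round $u$ have at most $j\rho_{u-m-1}\le re^{\eps(m+1)}$ elements in $R_{u-m}$, counted with multiplicity. Since $e^\eps-1\le2\eps$, this gives
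\begin{equation}\label{mass}
\sum_{a\in R_u}\nu(a)\le2\eps r\qquad\text{and}\qquad\sum_{a\in R_{u-m}}\nu(a)\le re^{\eps(m+1)}\quad(1\le m\le u-1).
\end{equation}

We now count the descriptions~\eqref{describe}. Call an $\ell$-subset of $A$ \emph{ambiguous} if some other $\ell$-subset has the same sum, and let $N$ be the number of ambiguous sets. It is important that the following bound involves $N$ rather than $\binom n\ell$, since $\Delta_\ell$ may be very close to $0$.

\begin{lemma}\label{count}
For each integer $r\ge1$, there are at most $Ne^{-4\lambda r}$ lopsided sums $t$ with $r(t)=r$.
\end{lemma}

\begin{proof}
Put $w_0=\lfloor e^{-\lambda}r\rfloor$. We may assume that some such sum exists, and then $r\le\ell$ and $w_0\ge1$, by Lemma~\ref{large}. By~\eqref{describe}, it suffices to count the tuples $(W_1,i,j,u,B',\nu)$ that arise from such sums.\vspace{0.2cm}

\textbf{Step I: $W_1$, $i$, $j$ and $u$.} The set $W_1$ is non-empty and has at most $w_0$ elements, while $i,j,u\in\{1,\dots,n\}$. So there are at most $n^{w_0+3}$ choices. Write $w=|W_1|$.\vspace{0.2cm}

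\textbf{Step II: $B'$.} Every $\ell$-set $B\ssq A\setminus W_1$ that contains $B'$ is ambiguous. Indeed $W_2\ssq B'\cup W_1$ and $W_2\ne W_1$, so $(B\cup W_1)\setminus W_2$ is a different $\ell$-set with the same sum. There are $\binom{n-w-\ell+r}{r}$ such sets $B$ for each $B'$, and each ambiguous set has $\binom\ell r$ subsets of cardinality $\ell-r$. Hence the number of choices for $B'$ is at most
\[ N\binom\ell r\Big/\binom{n-w-\ell+r}{r}\,\le\,N\Big(\frac{\ell}{n-2\ell}\Big)^r\,\le\,N\big(4e^{-10\lambda}\big)^r. \]

\textbf{Step III: the sets $R_0,\dots,R_{u-1}$ are now determined.} We know the set $B'\cup W_1=U\setminus R_u$. Its $w$-subsets with sum $\sigma(W_1)$ form a subfamily of the holes, and this subfamily contains $W_1,\dots,W_i$. By Observation~\ref{replay} we can recover $W_1,\dots,W_i$, and with them $R_0,\dots,R_{u-1}$.\vspace{0.2cm}

\textbf{Step IV: $\nu$.} The values of $\nu$ lie in $\{0,\dots,j\}$, where $j<n$. So there are at most $n^{2w_0}$ choices for its restriction to $R_0$.

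We do not know $R_u$. However, by~\eqref{mass}, the restriction of $\nu$ to the complement of $R_0\cup\dots\cup R_{u-1}$ is a multiset of at most $2\eps r$ elements, taken from a known set of fewer than $n$ elements. There are at most $n^{2\eps r}=e^{2\lambda r}$ such multisets.

It remains to consider $R_{u-m}$ for $1\le m\le u-1$. The number of non-negative integer-valued functions on a set of cardinality $x\ge1$ with sum at most $y$ is
\[ \binom{x+\lfloor y\rfloor}{x}\,\le\,\Big(\frac{e(x+y)}{x}\Big)^x. \]
The right-hand side is increasing in the real variable $x>0$, and is at least $1$. By~\eqref{decay} and~\eqref{mass} we may therefore take $x=re^{-\eps^2m}$ and $y=re^{\eps(m+1)}\ge x$. The logarithm of the number of choices on $R_{u-m}$ is thus at most
\[ x\log(2ey/x)\,\le\, re^{-\eps^2m}(2+2\eps m). \]
For $\theta>0$ we have $\sum_{m\ge1}e^{-\theta m}\le\theta^{-1}$ and $\sum_{m\ge1}me^{-\theta m}\le\theta^{-2}$. So these logarithms add up to at most $r(2\eps^{-2}+2\eps^{-3})\le3\lambda r$.\vspace{0.2cm}

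Finally, $n^{3w_0+3}\le n^{6w_0}\le\exp(6\lambda^{4/3}e^{-\lambda}r)\le e^r$. The number of tuples is therefore at most
\[ e^r\cdot N\big(4e^{-10\lambda}\big)^r\cdot e^{2\lambda r}\cdot e^{3\lambda r}\,\le\, Ne^{-4\lambda r}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Set $r(t)=0$ when $t$ is not lopsided. The ambiguous sets have at most $N/2$ different sums, so $f_\ell\le\binom n\ell-N/2$. By Lemma~\ref{count},
\[ \sum_{t\in\ell\wedge A}e^{r(t)}\,\le\, f_\ell+N\sum_{r\ge1}e^{(1-4\lambda)r}\,\le\, f_\ell+\frac N2\,\le\,\binom n\ell. \]
Dividing by $f_\ell$ and applying Jensen's inequality, we obtain $\sum_t r(t)\le f_\ell\Delta_\ell$. By Lemma~\ref{large} and the definition of a lopsided sum, every $\ell$-sum satisfies $d(t)\le e^{3\lambda}(w(t)+r(t))$. Summing over $t$ gives $D_\ell\le e^{3\lambda}(E_\ell+f_\ell\Delta_\ell)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

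It remains to combine Proposition~\ref{key} with the three lemmas of Section~\ref{sec:reps}.

\begin{proof}[Proof of Theorem~\ref{main}]
As before let $\lambda=(\log n)^{3/4}\ge1000$, and write $E=E_{k+1}$. Proposition~\ref{key} and Lemma~\ref{loss} give
\[ D_{k+1}\,\le\, e^{3\lambda}(2E+D_k\log n). \]
By~\eqref{range} we have $(k+1)/(n-2k)\le4e^{-10\lambda}$. Lemma~\ref{lift} therefore yields
\[ D_k\,\le\,4e^{-7\lambda}(3E+D_k\log n)\,\le\,\frac{3E+D_k\log n}{16\log n}, \]
that is,
\begin{equation}\label{small}
D_k\log n\,\le\, E/5.
\end{equation}
A second application of Lemma~\ref{loss} gives $f_{k+1}\Delta_{k+1}\le6E/5$. By Lemma~\ref{identity} and~\eqref{small},
\[ (n-k)f_k-(k+1)f_{k+1}\,=\,E-D_k\,\ge\,\frac45E\,\ge\,\frac12f_{k+1}\Delta_{k+1}, \]
which is the required inequality.

If equality holds in~\eqref{ruzsa}, it follows that $\Delta_{k+1}=0$, which means that the $(k+1)$-subsets of $A$ have distinct sums. Conversely, if these sums are distinct then $E=0$. Hence $D_k=0$ by~\eqref{small}, and Lemma~\ref{identity} gives equality in~\eqref{ruzsa}.
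\end{proof}

\section{Proof of Theorem~\ref{counter}}\label{sec:counter}

We first disprove an entropy version of~\eqref{ruzsa}, and then convert entropies into cardinalities. We may work in a finitely generated free abelian group, since any finite subset of such a group is mapped injectively by some homomorphism to $\ZZ$.

Let $v_1,\dots,v_m$ be a sequence in such a group. For $0<p<1$, let $\xi_1,\dots,\xi_m$ be independent bits, each equal to $1$ with probability $p$, and put
\[ h(p)\,:=\,H\Big(\xi_1,\dots,\xi_m\ \Big|\ \sum_{i=1}^m\xi_iv_i\Big). \]
This is the amount of information about a random subsequence that is lost on taking its sum.

\begin{lemma}\label{gadget}
There are a sequence $v_1,\dots,v_m$ and numbers $0<p_1<p_2<1/2$ such that $h(p_1)>h(p_2)$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be small, let $b$ be a large integer, and put $J=\lfloor\eta2^b\rfloor$. Take the free abelian group with basis consisting of $g$ and the elements $g_{j,i}$, for $1\le j\le J$ and $1\le i\le b-1$. Our sequence consists of $100$ copies of $g$, followed by $J$ \emph{blocks} of length $b$, of which the $j$th is
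\[ g_{j,1},\ \dots,\ g_{j,b-1},\ \ 99g-(g_{j,1}+\dots+g_{j,b-1}). \]
Call a block \emph{constant} if its $b$ bits are equal, and \emph{full} if they all equal $1$. Let $Y$ be the sum of the first $100$ bits, let $K$ be the number of constant blocks, and let $F$ be the number of full blocks.

The coefficient of $g_{j,i}$ in the random sum is the difference between the $i$th and last bits of block $j$. These differences tell us whether the block is constant, and determine its bits if it is not. So knowing the random sum is equivalent to knowing which blocks are constant, the bits of the other blocks, and the number $Y+99F$.

Fix $y\ge1$, set $p=\frac12\big(1-\frac{\log y}{b}\big)$, and let $b\to\infty$. Then
\[ p\to1/2,\qquad 2^bp^b\to y^{-1}\qquad\text{and}\qquad 2^b(1-p)^b\to y. \]
Thus $K$ converges in distribution to a Poisson variable with mean $\tau=\eta(y+y^{-1})$. Given which blocks are constant, these blocks are full independently, with a probability that tends to $y^{-1}/(y+y^{-1})$. Let $h_s(y)$ be the limit of the conditional entropy on the event $K=s$. This entropy is always at most $(100+s)\log2$, and $K$ has bounded second moment. Consequently
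\begin{equation}\label{poisson}
\lim_{b\to\infty}h(p)\,=\,\sum_{s\ge0}e^{-\tau}\frac{\tau^s}{s!}\,h_s(y)\,=\,h_0+\tau\big(h_1(y)-h_0\big)+O_y(\eta^2).
\end{equation}
Here $h_0$ is the entropy of $100$ fair bits given their sum, which does not depend on $y$.

By the chain rule, $h_1(y)-h_0=H(\zeta\mid Y+99\zeta)$, where now $Y$ is binomial with parameters $100$ and $1/2$, and $\zeta$ is an independent bit with $\Pr(\zeta=1)=y^{-1}/(y+y^{-1})$. The value of $Y+99\zeta$ determines $\zeta$ unless it is $99$ or $100$. Up to the common factor $2^{-100}/(y+y^{-1})$, the outcomes $\zeta=0$ and $\zeta=1$ have probabilities $100y$ and $y^{-1}$ in the first case, and $y$ and $100y^{-1}$ in the second. Writing
\[ \Psi(\alpha,\beta):=\alpha\log\frac{\alpha+\beta}{\alpha}+\beta\log\frac{\alpha+\beta}{\beta}, \]
we find that the limit~\eqref{poisson} equals $h_0+2^{-100}\eta\,\psi(y)+O_y(\eta^2)$, where
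\[ \psi(y):=\Psi(100y,y^{-1})+\Psi(y,100y^{-1}). \]
Now
\[ \psi(1)\le2(1+\log101)<12\qquad\text{and}\qquad\psi(10)\ge\Psi(10,10)=20\log2>13. \]
So if we fix $\eta$ small enough, and then $b$ large enough, we have $h(p_1)>h(1/2)$ for $p_1=\frac12\big(1-\frac{\log10}{b}\big)$. Since $h$ is continuous, any $p_2<1/2$ sufficiently close to $1/2$ has the required property.
\end{proof}

For an additive set $A$ of cardinality $n$, define
\[ \Phi_A(p)\,:=\,\sum_{k=0}^n|k\wedge A|\,p^k(1-p)^{n-k}. \]
This is the mean of $\varphi_k(A)$ when $k$ is binomial with parameters $n$ and $p$. It is also the probability that a $p$-random subset of $A$ lies in $\mathcal T$, where $\mathcal T$ is any family containing exactly one subset for each pair (cardinality, sum) that occurs.

To pass from $h$ to $\Phi_A$ we use random binning, as in Cover's proof~\cite{Co} of the Slepian--Wolf theorem. We add a random coordinate which carries enough information to identify a typical subset of density $p_2$, but not one of density $p_1$.

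\begin{proof}[Proof of Theorem~\ref{counter}]
$(i)$ Let $v_1,\dots,v_m$ and $p_1,p_2$ be given by Lemma~\ref{gadget}, and let $\Gamma$ be the ambient group. Define $R,\delta>0$ by
\[ h(p_1)=R+2\delta\qquad\text{and}\qquad h(p_2)=R-2\delta. \]
Let $M\to\infty$ and put $n=mM$. Placing a copy of the sequence in each factor of $\Gamma^M$ gives a sequence $x_1,\dots,x_n$. Let $z_1,\dots,z_n$ be independent and uniform on $\{1,\dots,Z\}$, where $Z=\lceil e^{RM}\rceil$. With probability $1-o(1)$ these integers are distinct. We shall take
\[ A=\{(x_i,z_i):\,1\le i\le n\}\ssq\Gamma^M\times\ZZ. \]

For $B\ssq\{1,\dots,n\}$ write $x(B)=\sum_{i\in B}x_i$ and $z(B)=\sum_{i\in B}z_i$. The \emph{class} of $B$ is the family of subsets with the same value of $x(B)$. Let $\mu_p$ be the distribution of a $p$-random subset, and let $q_p(B)$ be $\mu_p(B)$ divided by the $\mu_p$-measure of the class of $B$. Under $\mu_p$, the variable $-\log q_p(B)$ is a sum of $M$ independent copies of a bounded variable with mean $h(p)$. By the law of large numbers, the families
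\[ \mathcal B_1=\{B:\,q_{p_1}(B)\le e^{-(R+\delta)M}\}\qquad\text{and}\qquad\mathcal B_2=\{B:\,q_{p_2}(B)\ge e^{-(R-\delta)M}\} \]
satisfy $\mu_{p_1}(\mathcal B_1)=1-o(1)$ and $\mu_{p_2}(\mathcal B_2)=1-o(1)$.

Each class contains at most $e^{(R-\delta)M}$ members of $\mathcal B_2$, and $\Pr(z(B)=z(B'))\le1/Z$ whenever $B\ne B'$. So a given member of $\mathcal B_2$ shares both its class and its value of $z$ with another member with probability at most $e^{-\delta M}$. By Markov's inequality we may fix distinct $z_1,\dots,z_n$ for which the members that do so have $\mu_{p_2}$-measure $o(1)$. The remaining members of $\mathcal B_2$ give subsets of $A$ with distinct sums. Hence $\Phi_A(p_2)=1-o(1)$.

On the other hand, the pair $(|B|,z(B))$ takes at most $(n+1)(nZ+1)$ values. A family $\mathcal T$ as above thus has at most this many members in each class, and so
\[ \Phi_A(p_1)\,\le\,1-\mu_{p_1}(\mathcal B_1)+(n+1)(nZ+1)e^{-(R+\delta)M}\,=\,o(1). \]

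Finally, $0\le\varphi_k(A)\le1$ for all $k$, and a binomial variable lies within $n^{2/3}$ of its mean with probability $1-o(1)$. So there are integers $k_1,k_2$, within $n^{2/3}$ of $p_1n,p_2n$ respectively, such that $\varphi_{k_1}(A)=o(1)$ and $\varphi_{k_2}(A)=1-o(1)$.\vspace{0.2cm}

$(ii)$ By the above we may fix a set $A_0\ssq\ZZ$, of cardinality $a$ say, such that $\Phi=\Phi_{A_0}$ satisfies $\Phi(p_1)<\Phi(p_2)$. Choose $p\in(p_1,p_2)$ with $\Phi'(p)>0$. Let $S$ be a random variable with
\[ \Pr(S=j)\,=\,|j\wedge A_0|\,p^j(1-p)^{a-j}/\Phi(p)\qquad(0\le j\le a), \]
and let $\kappa$ be its mean. Then $\kappa-ap=p(1-p)\Phi'(p)/\Phi(p)>0$. Also $\kappa<a/2$, because $|j\wedge A_0|=|(a-j)\wedge A_0|$ and $p<1/2$. Thus
\begin{equation}\label{kappa}
2\,<\,a/\kappa\,<\,1/p.
\end{equation}

Given a large $k$, put $s=\lfloor k/\kappa\rfloor$ and $n=as$. Let $A\ssq(\ZZ^2)^s$ consist of one copy of $\{1\}\times A_0$ in each factor. A subset sum of $A$ records precisely the number and the sum of the elements taken from each copy. So, if $S_1,\dots,S_s$ are independent copies of $S$, then for every $j$,
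\[ |j\wedge A|\,p^j(1-p)^{n-j}\,=\,\Phi(p)^s\,\Pr(S_1+\dots+S_s=j). \]
The variable $S$ takes each of the values $0,\dots,a$ with positive probability. By the local central limit theorem~\cite[Section 3.5]{Du}, the probability on the right is therefore asymptotic to $(2\pi s\operatorname{Var}S)^{-1/2}$ whenever $j=s\kappa+O(1)$. Applying this with $j=k$ and $j=k+1$, we find that, as $k\to\infty$,
\[ \frac{|(k+1)\wedge A|}{|k\wedge A|}\to\frac1p-1,\qquad\text{while}\qquad\frac{n-k}{k+1}\to\frac a\kappa-1\qquad\text{and}\qquad\frac nk\to\frac a\kappa. \]
By~\eqref{kappa}, the assertion holds for any sufficiently small $c>0$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

The bounds~\eqref{threshold} determine the threshold for Ruzsa's inequality up to a factor $k^{o(1)}$. The factor $\exp(O((\log k)^{3/4}))$ comes from Proposition~\ref{key}. There we balance a cost of order $\eps\log n$, for selecting a round and recording the overlaps within it, against a cost of order $\eps^{-3}$ for the overlaps with earlier rounds. The lemmas of Section~\ref{sec:reps} lose only a factor $\log n$.

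\begin{problem}
Is $n_0(k)=O(k)$? If so, determine $\limsup_{k\to\infty}n_0(k)/k$.
\end{problem}

One may also ask how quickly the number of $k$-sums can decrease. Since $E_{k+1}\le(n-k-1)f_{k+1}$, Lemma~\ref{identity} gives
\[ |(k+1)\wedge A|\,\ge\,(1-k/n)\,|k\wedge A|. \]
Equality holds for $k=3$ when $A\ssq\ZZ_2^{12}$ is the set of $24$ columns of a parity-check matrix of the extended Golay code, for which $|3\wedge A|=2024$ and $|4\wedge A|=1771$. So the sequence $|k\wedge A|$ need not be unimodal. The following weaker property would extend the theorem of Girard, Griffiths and Hamidoune~\cite{GGH}, which settles the case $j=1$.

\begin{problem}
Is there a constant $c>0$ such that $|k\wedge A|\ge c\,|j\wedge A|$ for every additive set $A$ and all $j\le k\le|A|-j$?
\end{problem}

\end{document}
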